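\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\isom}{\simeq}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Wood's theorem on sandpile groups of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Wood's theorem on the limiting
distribution of the Sylow $p$-subgroup of the sandpile group of an
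Erd\H{o}s--R\'enyi random graph. The proof handles any finite set of primes, and
it also gives Hodges's refinement for the canonical pairing. The moments come from
a counting lemma and the orthogonality of the rows of a Hadamard matrix.
Inclusion--exclusion inside an orthogonal complement then turns the moments into
probabilities. We need neither a uniqueness theorem for the moment problem nor the
distribution of cokernels of Haar random matrices.
\end{abstract}

\maketitle

\section{Introduction}

The sandpile group $S_\Gamma$ of a graph $\Gamma$ is the cokernel of its reduced
Laplacian. When $\Gamma$ is connected, it is a finite abelian group with as many
elements as $\Gamma$ has spanning trees. Lorenzini \cite{Lor} asked what this group
looks like for a random graph, and Clancy, Leake, and Payne \cite{CLP} conjectured
an answer. Fix $0<q<1$, and write $\Gamma\in G(n,q)$ for the random graph on $n$
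vertices whose edges are present independently with probability $q$. Our purpose is
to give a simple proof of the following theorem of Wood \cite[Theorem 1.1]{Wood}.

\begin{theorem}\label{T:Main}
For $\Gamma\in G(n,q)$ and a prime $p$, the Sylow $p$-subgroup $S_{\Gamma,p}$ of
$S_\Gamma$ satisfies
$$
\lim_{n\to\infty}\P(S_{\Gamma,p}\isom G)=
\frac{\#\{\text{symmetric, bilinear, perfect } \phi:G\times G\to\C^*\}}
{|G|\,|\Aut(G)|}\prod_{j\geq 0}(1-p^{-2j-1})
$$
for every finite abelian $p$-group $G$.
\end{theorem}

The numerator reflects the canonical perfect pairing on $S_\Gamma$ (see \cite{BL}
and Section~\ref{S:Back}). Keeping track of this pairing makes the proof easier, so
we prove a stronger statement. Its first part is due to Hodges \cite{Hod}, and its
second part is \cite[Corollary 9.2]{Wood}. For a nonempty finite set $P$ of primes,
let $S_{\Gamma,P}$ be the sum of the $S_{\Gamma,p}$ over $p\in P$, and put
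$c_P=\prod_{p\in P}\prod_{j\geq0}(1-p^{-2j-1})$.

\begin{theorem}\label{T:Pair}
Let $G$ be a finite abelian group whose order has all its prime factors in $P$, and
let $\Gamma\in G(n,q)$. For every perfect pairing $\phi$ on $G$,
$$
\lim_{n\to\infty}\P\big((S_{\Gamma,P},\langle\,,\rangle)\isom (G,\phi)\big)
=\frac{c_P}{|G|\,|\Aut(G,\phi)|}.
$$
Moreover,
$$
\lim_{n\to\infty}\P(S_{\Gamma,P}\isom G)
=\frac{\#\{\text{perfect pairings on }G\}}{|G|\,|\Aut(G)|}\,c_P.
$$
\end{theorem}

Theorem~\ref{T:Main} is the second formula for $P=\{p\}$. As in \cite{Wood}, we
begin by finding moments. The dual group $K_\Gamma=\Hom(S_\Gamma,\Q/\Z)$ carries a
pairing whether or not $\Gamma$ is connected. Let $\Emb(G,\phi)$ be the set of
injective homomorphisms $G\to K_\Gamma$ that pull this pairing back to $\phi$.

\begin{theorem}\label{T:Mom}
Let $G=\bigoplus_{k=1}^r\Z/a_k\Z$ with $a_r\mid\cdots\mid a_1$, and let
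$\Gamma\in G(n,q)$. There is a $c>0$ such that for every pairing $\phi$ on $G$,
perfect or not,
$$
\E(\#\Emb(G,\phi))=|G|^{-1}+O(e^{-cn}).
$$
Consequently, the expected number of surjections $S_\Gamma\to G$ is
$\prod_k a_k^{k-1}+O(e^{-cn})$.
\end{theorem}

Here too the first statement is due to Hodges \cite{Hod} and the second to Wood
\cite[Theorem 6.2]{Wood}. Only the proofs are new. They use no result from the
papers we cite.

\subsection{Earlier proofs}
Wood's argument has three stages. She finds the moments by sorting surjections
according to their depth, and characters according to whether they are special,
weak, or robust. She shows that the moments determine the distribution, using
entire functions of several variables. She then identifies the distribution by
quoting the Haar random case, computed by Clancy, Kaplan, Leake, Payne, and Wood
\cite{CKLPW}. Hodges \cite{Hod} extends the first stage to pairings, uses the
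general moment theorem of Sawin and Wood \cite{SW} for the second, and keeps the
third. For symmetric matrices with independent entries, Shen \cite{Shen} replaces
moments by an exposure process and obtains rates of convergence, again by
comparison with \cite{CKLPW}.

The closest work is that of Jung, Lee, and Yu \cite{JLY}. They avoid depth and
robustness by summing over homomorphisms and characters at the same time. We use
the same idea, and the terms with $T=0$ in Lemma~\ref{L:Compare} make up their sum.
They evaluate the main term by classifying maximal isotropic subgroups. They bound
the rest by a case analysis fine enough to allow $q=c\log n/n$ for any $c>1$.
To reach the distribution, they rely on earlier theorems about the moment problem.

\subsection{How we compute the moments}
Let $m=|G|$. Fourier analysis writes a moment as a sum over labellings of the
vertices from a set of $m^2$ labels. A pair of vertices contributes a factor $1$ if
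its labels are compatible, and a factor of smaller modulus otherwise. We need just
one fact about compatibility: at most $m$ labels are compatible with each of $m$
given labels. This is the rectangle bound for Hadamard matrices known as Lindsey's
lemma, and the pairing does not affect it. A two-case count, which takes the place
of the error analysis in \cite{Wood,Hod,JLY}, then shows that the Laplacian has the
same limiting moments as a uniform symmetric matrix. For that matrix the required
probability is read off from a Smith normal form. The same probability appears in
the proof of \cite[Theorem 2]{CKLPW}, where it is found using the classification of
$p$-adic forms.

\subsection{How we obtain the distribution}
A subgroup on which the pairing is perfect is an orthogonal direct summand. So an
embedding of $(G,\phi)$ is an isomorphism onto the Sylow $p$-subgroup exactly when
its orthogonal complement has no element of order $p$. We detect this with a
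Bonferroni-type inequality taken from Sawin \cite[Section 2]{Saw}, who traces its
coefficients back to Heath-Brown. In \cite{Saw,SW}, inclusion--exclusion leads to a
sum over extensions of $G$. Here the pairing splits the extensions, and only the
groups $G\oplus(\Z/p\Z)^k$ occur. The resulting series is $|G|^{-1}$ times a series
of Euler whose sum is the product in Theorem~\ref{T:Main}. This one calculation
replaces both the second and the third stage of Wood's proof.

\subsection{Further questions}
We keep $q$ fixed, and we do not recover the sparse range of \cite{JLY} or rates
like those of \cite{Shen}. It would be interesting to know whether the argument
below can reach either without losing its brevity.

\subsection{Outline of the paper}
Section~\ref{S:Back} fixes definitions. Theorem~\ref{T:Mom} is proved in
Sections~\ref{S:Count} and \ref{S:Compare}, and Theorem~\ref{T:Pair} in
Section~\ref{S:Dist}.

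\section{Background}\label{S:Back}

\subsection{Notation}
We write $e(\theta)=\exp(2\pi i\theta)$. Constants implied by $O(\cdot)$, and
constants called $c$, do not depend on the number of vertices.

\subsection{Pairings}
A \emph{pairing} on an abelian group $G$ is a symmetric bilinear map
$\phi:G\times G\to\Q/\Z$. For finite $G$, composing with $e$ identifies pairings
with symmetric bilinear maps to $\C^*$. A pairing on a finite group is
\emph{perfect} if $g\mapsto\phi(g,\cdot)$ is injective, and hence an isomorphism
onto $\Hom(G,\Q/\Z)$. If $G=\bigoplus_{k=1}^r\Z/a_k\Z$ with
$a_r\mid\cdots\mid a_1$ has standard generators $g_k$, a pairing is an arbitrary
choice of $\phi(g_k,g_l)\in a_l^{-1}\Z/\Z$ for $k\leq l$. So $G$ has
$\prod_l a_l^{\,l}$ pairings.

\subsection{The sandpile group and its dual}
From now on $\Gamma\in G(n+1,q)$ has vertices $0,1,\dots,n$. This shift does not
affect the theorems. Given integers $w_{ij}$ for $0\leq i<j\leq n$, define a
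symmetric $n\times n$ matrix $L(w)$ by
\begin{equation}\label{E:Lap}
u^tL(w)v=\sum_{0\leq i<j\leq n}w_{ij}(u_i-u_j)(v_i-v_j)
\qquad(u,v\in\Q^n,\ \ u_0=v_0=0).
\end{equation}
The entries of $L(w)$ above the diagonal are the $-w_{ij}$, and its row sums are
the $w_{0i}$. Hence $w\mapsto L(w)$ is an isomorphism onto the additive group of
symmetric integer matrices. When $w_{ij}$ is the indicator of the edge $ij$ of
$\Gamma$, the matrix $L=L(w)$ is the reduced Laplacian, and $S_\Gamma=\Z^n/L\Z^n$.

The dot product identifies $\Hom(S_\Gamma,\Q/\Z)$ with
$$
K=K_\Gamma=\{u\in\Q^n : Lu\in\Z^n\}/\Z^n,
$$
on which $\langle u,v\rangle=u^tLv \bmod\Z$ is a well-defined pairing. Let $K_P$ be
the sum of the $p$-primary parts of $K$ over $p\in P$.

If $\Gamma$ is connected, then $L$ is positive definite by \eqref{E:Lap}. The map
$u\mapsto Lu$ is then an isomorphism $K\to S_\Gamma$, and it carries our pairing to
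the canonical pairing $(a,b)\mapsto a^tL^{-1}b$. The pairing is perfect because
$Lv$ runs over all of $\Z^n$. Distinct Sylow subgroups are orthogonal, so it is
also perfect on $K_P$.

If $\Gamma$ is disconnected, then $L$ is singular, so $K$ contains a copy of
$\Q/\Z$ and $K_P$ is infinite. In this case some two vertices have no common
neighbor, which has probability at most $\binom{n+1}{2}(1-q^2)^{n-1}\to0$. We may
therefore prove Theorem~\ref{T:Pair} with $K_P$ in place of $S_{\Gamma,P}$.

\section{Computing the moments I: A counting lemma}\label{S:Count}

The following lemma supplies the only estimate of substance in the paper. Given a
relation $\sim$ on a set $A$ and a subset $B\subset A$, put
$$
B'=\{a\in A : a\sim b\text{ for all }b\in B\}.
$$
For $z\in A^N$, let $D(z)$ be the number of ordered pairs $(i,j)$ with
$z_i\not\sim z_j$.

\begin{lemma}[Labellings with an incompatible pair]\label{L:Count}
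Fix an integer $m\geq1$, a real number $0<\rho<1$, and a relation on a finite
nonempty set $A$ such that $|B'|\leq m$ whenever $|B|\geq m$. Then for some $c>0$,
$$
\sum_{z\in A^N,\ D(z)>0}\rho^{D(z)}=O(m^Ne^{-cN}).
$$
\end{lemma}

\begin{proof}
For $C\subset A$, let $\nu_C(z)$ be the number of coordinates of $z$ outside $C$.
For any $\theta>0$ we have
\begin{equation}\label{E:Gen}
\sum_{z\in A^N}\theta^{\nu_C(z)}=(|C|+\theta|A\setminus C|)^N.
\end{equation}
Fix $\delta>0$ so small that $(2|A|)^{|A|\delta}(m-\frac12)<m$. Call an element of
$A$ \emph{frequent} in $z$ if it occurs at least $\delta N$ times. It suffices to
bound the contribution of those $z$ whose set of frequent elements is a given
$B\subset A$.

Suppose $|B|<m$. Each such $z$ has $\nu_B(z)\leq|A|\delta N$. By \eqref{E:Gen} with
$C=B$ and $\theta=1/(2|A|)$, the number of such $z$ is at most
$(2|A|)^{|A|\delta N}(m-\frac12)^N$. This is small enough by the choice of $\delta$.

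Suppose $|B|\geq m$, so that $|B'|\leq m$. If $z_i\notin B'$, then $z_i\not\sim b$
for some frequent $b$, and so $z_i\not\sim z_j$ for at least $\delta N$ values of
$j$. Thus $D(z)\geq\delta N\nu_{B'}(z)$. If $\nu_{B'}(z)=0$, then $B\subset B'$,
and comparing sizes gives $B=B'$. All coordinates of $z$ then lie in both $B$ and
$B'$, so $D(z)=0$. Hence only $z$ with $\nu_{B'}(z)\geq1$ contribute. By
\eqref{E:Gen} with $C=B'$ and $\theta=\rho^{\delta N}$, they contribute at most
$$
(|B'|+|A|\rho^{\delta N})^N-|B'|^N\leq(m+|A|\rho^{\delta N})^N-m^N
=O(m^NN\rho^{\delta N}).\qedhere
$$
\end{proof}

We now describe the relations to which the lemma will be applied. Through the end
of Section~\ref{S:Compare}, let $G=\bigoplus_{k=1}^r\Z/a_k\Z$ and $m=|G|$. Define
two sets of row vectors, each of size $m$, by
$$
\cX=\prod_{k=1}^r\Big\{0,\frac1{a_k},\dots,\frac{a_k-1}{a_k}\Big\},\qquad
\cY=\prod_{k=1}^r\{0,1,\dots,a_k-1\},
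$$
and let $A=\cX\times\cY\subset\Q^{2r}$. For an $r\times r$ integer matrix $T$,
consider the quadratic form
$$
Q_T(x,y)=x\cdot(y+xT)
$$
on $\Q^{2r}$. For $a,b\in A$ we have $Q_T(a-b)\in m^{-2}\Z$, and we write $a\sim b$
if $Q_T(a-b)\in\Z$.

\begin{lemma}[Rectangle bound]\label{L:Rect}
For every $T$ and every $B\subset A$, we have $|B|\,|B'|\leq m^2$.
\end{lemma}

\begin{proof}
We claim that the functions $h_b(a)=e(Q_T(a-b))$ on $A$, for $b\in A$, are pairwise
orthogonal. Take distinct $b_1=(x_1,y_1)$ and $b_2=(x_2,y_2)$, and let $a=(x,y)$.
The difference $Q_T(a-b_1)-Q_T(a-b_2)$ is $(x_2-x_1)\cdot y$ plus terms not
involving $y$. So if $x_1\neq x_2$, the sum of $h_{b_1}\overline{h_{b_2}}$ over
$y\in\cY$ vanishes for each $x$. If $x_1=x_2$, the difference is
$(x-x_1)\cdot(y_2-y_1)$ with $y_1\neq y_2$, and the sum over $x\in\cX$ vanishes.
This proves the claim. Since $h_b(a)=1$ for $a\in B'$ and $b\in B$,
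$$
|B'|\,|B|^2\leq\sum_{a\in A}\Big|\sum_{b\in B}h_b(a)\Big|^2=|B|\,m^2.\qedhere
$$
\end{proof}

\section{Computing the moments II: Comparison with a uniform matrix}
\label{S:Compare}

Fix a pairing $\phi$ on $G$, and let $\Phi$ be a rational $r\times r$ matrix lifting
$(\phi(g_k,g_l))_{k,l}$. Its entries lie in $m^{-1}\Z$. Homomorphisms
$f:G\to(\Q/\Z)^n$ correspond bijectively to $n\times r$ matrices $X$ with rows in
$\cX$, the $k$th column of $X$ representing $f(g_k)$. Such an $f$ takes values in
$K$ and pulls the pairing back to $\phi$ exactly when
\begin{equation}\label{E:Cond}
LX\quad\text{and}\quad X^tLX-\Phi\quad\text{have integer entries.}
\end{equation}
This condition depends only on $L$ modulo $m^2$. Let $\pi(f)$ be its probability
when $L$ is the reduced Laplacian of $\Gamma$. Let $\pi_0(f)$ be its probability
when $L=L(w)$ with the $w_{ij}$ independent and uniform modulo $m^2$, so that $L$
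is a uniform symmetric matrix modulo $m^2$.

\begin{lemma}[The uniform case]\label{L:Unif}
If $f$ is injective, then $\pi_0(f)=m^{-n-1}$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Q^n$ be the preimage of $f(G)$. As $f$ identifies $G$ with
$\Lambda/\Z^n$, we may view $\phi$ as a pairing on $\Lambda$ that vanishes when
either argument is in $\Z^n$. The lattice $\Lambda$ is generated by $\Z^n$ and the
columns of $X$, so \eqref{E:Cond} says exactly that
$u^tLv\equiv\phi(u,v)\pmod{\Z}$ for all $u,v\in\Lambda$.

By the Smith normal form, there are a basis $b_1,\dots,b_n$ of $\Z^n$ and positive
integers $d_1,\dots,d_n$ with product $m$ such that the $b_i/d_i$ form a basis of
$\Lambda$. For $i\leq j$, let $t_{ij}\in\Q$ lift $\phi(b_i/d_i,b_j/d_j)$. Then
$d_id_jt_{ij}$ is an integer, since $\phi(b_i,b_j)=0$, and our condition becomes
$$
b_i^tLb_j\equiv d_id_jt_{ij}\pmod{d_id_j}\qquad\text{for all }i\leq j.
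$$
A change of basis of $\Z^n$ permutes the symmetric matrices modulo $m^2$, so the
left-hand sides are independent and uniform modulo $m^2$. Therefore
$\pi_0(f)=\prod_{i\leq j}(d_id_j)^{-1}=m^{-n-1}$.
\end{proof}

Next we compare $\pi$ with $\pi_0$ for all $f$ at once.

\begin{lemma}[Comparison]\label{L:Compare}
For some $c>0$, we have $\sum_f|\pi(f)-\pi_0(f)|=O(e^{-cn})$, where $f$ runs over
all homomorphisms $G\to(\Q/\Z)^n$.
\end{lemma}

\begin{proof}
The $k$th column of $LX$ has entries in $a_k^{-1}\Z$, and $X^tLX-\Phi$ has entries
in $m^{-2}\Z$. By orthogonality of characters, the indicator of \eqref{E:Cond} is
the average of
$$
e\big(\tr(Y^tLX)+\tr(T^t(X^tLX-\Phi))\big)
=e(-\tr(T^t\Phi))\;e\big(\tr((Y+XT)^tLX)\big)
$$
over the $m^n$ matrices $Y$ of size $n\times r$ with rows in $\cY$, and over the
$r\times r$ matrices $T$ with entries in $\{0,\dots,m^2-1\}$. Let $z_i\in A$
consist of the $i$th rows of $X$ and $Y$, and put $z_0=0$. Applying \eqref{E:Lap}
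column by column gives
\begin{equation}\label{E:Phase}
\tr((Y+XT)^tLX)=\sum_{0\leq i<j\leq n}w_{ij}\,Q_T(z_i-z_j).
\end{equation}
By independence, the expectation of $e(\tr((Y+XT)^tLX))$ is
$\prod_{i<j}\E\,e(w_{ij}Q_T(z_i-z_j))$ in either model.

Since $0<q<1$, we can choose $0<\rho<1$ such that
\begin{equation}\label{E:Rho}
|1-q+q\,e(\theta)|\leq\rho^2\qquad\text{for all }\theta\in m^{-2}\Z\setminus\Z.
\end{equation}
If $z_i\sim z_j$, the $(i,j)$ factor is $1$ in both models. Otherwise it is $0$ in
the uniform model and has modulus at most $\rho^2$ for the random graph. Our
relation is reflexive and symmetric, so the number of factors of the second kind is
$D(z)/2$, where $z=(z_0,\dots,z_n)$. The two products therefore agree when $D(z)=0$
and differ by at most $\rho^{D(z)}$ otherwise. The pair $(X,Y)$ is determined by
$z$, so averaging over $Y$ and $T$ and summing over $X$ gives
$$
\sum_f|\pi(f)-\pi_0(f)|\leq m^{-n}\max_T\sum_{z\in A^{n+1},\ D(z)>0}\rho^{D(z)}.
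$$
By Lemma~\ref{L:Rect}, we may apply Lemma~\ref{L:Count} with $N=n+1$ to each of the
finitely many $T$. The right-hand side is thus $O(e^{-cn})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mom}]
There are $m^n$ homomorphisms $f:G\to(\Q/\Z)^n$. At most $(m/2)^n$ of them kill a
given nonzero element, so $m^n(1-O(2^{-n}))$ are injective. By
Lemmas~\ref{L:Unif} and \ref{L:Compare}, after decreasing $c$ if necessary,
$$
\E(\#\Emb(G,\phi))=\sum_{f\text{ injective}}\pi(f)
=\sum_{f\text{ injective}}m^{-n-1}+O(e^{-cn})=m^{-1}+O(e^{-cn}).
$$
By duality, there are as many surjections $S_\Gamma\to G$ as injections $G\to K$.
Each injection lies in $\Emb(G,\phi)$ for exactly one $\phi$, so summing over the
$\prod_k a_k^k$ pairings gives the second statement.
\end{proof}

\section{From the moments to the distribution}\label{S:Dist}

For a prime $p$ and integers $k,s\geq0$, put
$$
I_{p,k}(s)=\prod_{j=1}^k\frac{p^s-p^{j-1}}{p^j-1},\qquad
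\tau_{p,k}=\prod_{j=1}^k\frac{p^{j-1}}{p^j-1}.
$$
The product of the numerators in $I_{p,k}(s)$ is the number of injective linear
maps $\F_p^k\to\F_p^s$. In particular, $I_{p,k}(s)\geq0$.

\begin{lemma}[Inclusion--exclusion]\label{L:Sieve}
For all $\ell\geq1$ and $s\geq0$,
$$
\Big|\mathbf{1}_{s=0}-\sum_{k<\ell}(-1)^kI_{p,k}(s)\Big|\leq I_{p,\ell}(s).
$$
Also, the series $\sum_{k\geq0}(-1)^k\tau_{p,k}$ converges absolutely to
$\prod_{j\geq0}(1-p^{-2j-1})$.
\end{lemma}

\begin{proof}
Induction on $\ell\geq0$ gives
$$
\sum_{k=0}^{\ell}(-1)^kI_{p,k}(s)=\prod_{j=1}^{\ell}\frac{p^j-p^s}{p^j-1}.
$$
This is $1$ if $s=0$, is $0$ if $1\leq s\leq\ell$, and has sign $(-1)^\ell$ if
$s>\ell$. So $\mathbf{1}_{s=0}$ lies between any two consecutive partial sums,
which proves the inequality.

The second statement is an identity of Euler. With $t=1/p$, the series
$$
F(x)=\sum_{k\geq0}\frac{x^k}{(1-t)\cdots(1-t^k)}
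$$
converges absolutely for $|x|<1$ and satisfies $F(x)-F(tx)=xF(x)$. Iterating gives
$F(x)=\prod_{j\geq0}(1-t^jx)^{-1}$. Our series is
$$
F(-t)=\prod_{j\geq1}\frac1{1+t^j}=\prod_{j\geq1}\frac{1-t^j}{1-t^{2j}}
=\prod_{j\geq0}(1-t^{2j+1}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Pair}]
Fix a perfect pairing $\phi$ on $G$, and let $J_\phi$ be the number of
$f\in\Emb(G,\phi)$ with $f(G)=K_P$. We will show that $\E(J_\phi)\to c_P/|G|$.

For $f\in\Emb(G,\phi)$, let $f^\perp\subset K$ be the orthogonal complement of
$f(G)$. Since $\phi$ is perfect, for each $u\in K$ there is a unique $g\in G$ with
$\langle u,f(\cdot)\rangle=\phi(g,\cdot)$, that is, with $u-f(g)\in f^\perp$. Thus
$$
K=f(G)\oplus f^\perp.
$$
Let $s_p(f)\leq n$ be the dimension over $\F_p$ of the subgroup of $f^\perp$ killed
by $p$. Then $f(G)=K_P$ exactly when $s_p(f)=0$ for all $p\in P$.

For a tuple $k=(k_p)_{p\in P}$ of nonnegative integers, define
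$$
M_k=\sum_{f\in\Emb(G,\phi)}\ \prod_{p\in P}I_{p,k_p}(s_p(f)).
$$
By Lemma~\ref{L:Sieve}, the indicator of $s_p(f)=0$ is an alternating sum of $\ell$
terms plus an error of size at most $I_{p,\ell}(s_p(f))$. Multiplying these
expressions over $p\in P$, expanding, and summing over $f$, we obtain
\begin{equation}\label{E:Sieve}
\Big|J_\phi-\sum_{\max_p k_p<\ell}(-1)^{\sum_pk_p}M_k\Big|
\leq\sum_{\max_p k_p=\ell}M_k.
\end{equation}

To find $\E(M_k)$, let $H=\bigoplus_{p\in P}(\Z/p\Z)^{k_p}$. The number of pairs
consisting of an $f\in\Emb(G,\phi)$ and an injection $H\to f^\perp$ is
$M_k\prod_p\prod_{j=1}^{k_p}(p^j-1)$. Since $f(G)\cap f^\perp=0$, such a pair is
the same thing as an element of $\Emb(G\oplus H,\phi\oplus\psi)$ for some pairing
$\psi$ on $H$, where $\phi\oplus\psi$ is the orthogonal sum. There are
$\prod_pp^{k_p(k_p+1)/2}$ choices of $\psi$. By Theorem~\ref{T:Mom}, the expected
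number of pairs therefore tends to
$$
\frac{\prod_pp^{k_p(k_p+1)/2}}{|G|\,|H|}=\frac1{|G|}\prod_pp^{k_p(k_p-1)/2},
\qquad\text{and so}\qquad
\lim_{n\to\infty}\E(M_k)=\frac1{|G|}\prod_p\tau_{p,k_p}.
$$

Take expectations in \eqref{E:Sieve} and let $n\to\infty$ with $\ell$ fixed. All
the sums are finite, so
$$
\limsup_{n\to\infty}\Big|\,|G|\,\E(J_\phi)
-\prod_{p\in P}\sum_{j<\ell}(-1)^j\tau_{p,j}\Big|
\leq\sum_{\max_p k_p=\ell}\ \prod_{p\in P}\tau_{p,k_p}.
$$
Now let $\ell\to\infty$. By Lemma~\ref{L:Sieve}, the product on the left tends to
$c_P$, and the right-hand side tends to $0$ because
$\sum_k\prod_p\tau_{p,k_p}$ converges. Hence $\E(J_\phi)\to c_P/|G|$.

The count $J_\phi$ equals $|\Aut(G,\phi)|$ if
$(K_P,\langle\,,\rangle)\isom(G,\phi)$, and is $0$ otherwise. This gives the first
formula of the theorem. When $K_P$ is finite its pairing is perfect, so each group
isomorphism $G\to K_P$ is counted by $J_\phi$ for exactly one perfect $\phi$. The
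sum of $J_\phi$ over all perfect $\phi$ is therefore $|\Aut(G)|$ if $K_P\isom G$,
and is $0$ otherwise. Taking expectations gives the second formula, and with it
Theorem~\ref{T:Main}.
\end{proof}

We close by noting that the other random models of \cite{Wood} are covered as well.

\begin{remark}
The edges may have different probabilities in a fixed interval $[\alpha,1-\alpha]$
with $\alpha>0$. Indeed, \eqref{E:Rho} then holds with a single $\rho$, and the
graph is still connected with probability tending to $1$.
\end{remark}

\begin{remark}
Let $L$ instead be a random symmetric integer matrix whose entries on and above the
diagonal are independent. Suppose that no entry lies in a given class modulo a
prime of $P$ with probability more than $1-\alpha$. Then Theorems~\ref{T:Pair} and
\ref{T:Mom} hold for the cokernel of $L$, for groups $G$ whose order involves only
primes of $P$. (A singular $L$ is counted as failing the events in
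Theorem~\ref{T:Pair}.) Only Lemma~\ref{L:Compare} needs to be revisited.

By compactness, there is a $\rho<1$ with $|\E\,e(\theta L_{ij})|\leq\rho^2$ for all
$\theta\in m^{-2}\Z\setminus\Z$. The right-hand side of \eqref{E:Phase} becomes
$$
\sum_{1\leq i<j\leq n}L_{ij}\,\beta(z_i,z_j)+\sum_{i=1}^nL_{ii}\,Q_T(z_i),
\qquad \beta(a,b)=Q_T(a)+Q_T(b)-Q_T(a-b).
$$
Let $a\sim b$ now mean $\beta(a,b)\in\Z$. The functions $e(\beta(\cdot,b))$ are
orthogonal because the $h_b$ are, so Lemma~\ref{L:Rect} still holds. Since
$\beta(a,a)=2Q_T(a)$, the terms with $D(z)>0$ are bounded as before, with $N=n$.
There remain the $z$ with $D(z)=0$ and some $Q_T(z_i)\notin\Z$. Those with fewer
than $m$ frequent elements were counted in the first case of the proof of
Lemma~\ref{L:Count}. By its second case, any other such $z$ lies in $B^n$, where
$B$ is its set of frequent elements and $|B|=m$. At least $\delta n$ of its
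diagonal factors then have modulus at most $\rho^2$. These terms add only
$O(\rho^{2\delta n})$ to the bound in Lemma~\ref{L:Compare}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL}
S.~Bosch and D.~Lorenzini, \emph{Grothendieck's pairing on component groups of
Jacobians}, Invent. Math. \textbf{148} (2002), 353--396.

\bibitem{CKLPW}
J.~Clancy, N.~Kaplan, T.~Leake, S.~Payne, and M.~M. Wood, \emph{On a
Cohen--Lenstra heuristic for Jacobians of random graphs}, J. Algebraic Combin.
\textbf{42} (2015), 701--723.

\bibitem{CLP}
J.~Clancy, T.~Leake, and S.~Payne, \emph{A note on Jacobians, Tutte polynomials,
and two-variable zeta functions of graphs}, Exp. Math. \textbf{24} (2015), 1--7.

\bibitem{Hod}
E.~Hodges, \emph{The distribution of sandpile groups of random graphs with their
pairings}, arXiv:2311.07078.

\bibitem{JLY}
J.~Jung, J.~Lee, and M.~Yu, \emph{Sharp threshold for universality of cokernels of
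classical random matrix models over the $p$-adic integers}, arXiv:2603.12879.

\bibitem{Lor}
D.~Lorenzini, \emph{Smith normal form and Laplacians}, J. Combin. Theory Ser. B
\textbf{98} (2008), 1271--1300.

\bibitem{Saw}
W.~Sawin, \emph{Identifying measures on non-abelian groups and modules by their
moments via reduction to a local problem}, arXiv:2006.04934.

\bibitem{SW}
W.~Sawin and M.~M. Wood, \emph{The moment problem for random objects in a
category}, arXiv:2210.06279.

\bibitem{Shen}
J.~Shen, \emph{Quantative universality for cokernels of matrices with symmetries},
arXiv:2601.09704.

\bibitem{Wood}
M.~M. Wood, \emph{The distribution of sandpile groups of random graphs}, J. Amer.
Math. Soc. \textbf{30} (2017), 915--958.

\end{thebibliography}

\end{document}
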